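\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\hJ}{\widehat{\mathcal J}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fq}{\mathfrak q}
\newcommand{\sL}{\mathsf L}
\newcommand{\sM}{\mathsf M}
\newcommand{\sB}{\mathsf B}
\newcommand{\sN}{\mathsf N}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

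\title{Stable ideals and Heisenberg forms for the nonabelian Volterra hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Carpentier and Mikhailov introduced two algebras that lie between the
free algebra and the two quantisations of the Volterra chain. They conjectured
that the Volterra hierarchy descends to the first algebra and its even part to
the second, that the flows commute there with their adjoints, and that each
flow differs from its adjoint by the commutator with a first integral. We prove
both parts of this conjecture. We factorise the exponential of the hierarchy
into elementary automorphisms of the free algebra, and obtain a necessary and
sufficient condition for a multigraded ideal to be stable under all flows. The
condition applies to every Bogoyavlensky lattice. We also classify the
skew-polynomial quantisations of each individual Volterra flow.
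\end{abstract}

\section{Introduction}
\label{sec:intro}

The Volterra chain
\[
 \partial_1u_n=u_{n+1}u_n-u_nu_{n-1}\qquad(n\in\Z)
\]
remains integrable when the variables do not commute \cite{Bog}. It is the
first member of a hierarchy $\partial_1,\partial_2,\ldots$ of commuting
derivations of the free algebra $\A=\C\langle u_n\mid n\in\Z\rangle$. We write
$K^{(\ell)}=\partial_\ell u_0$; for example,
\[
 K^{(2)}=u_2u_1u_0+u_1^2u_0+u_1u_0^2-u_0^2u_{-1}-u_0u_{-1}^2-u_0u_{-1}u_{-2}.
\]
Let $f\mapsto f^+$ denote reversal of words. The \textbf{adjoint hierarchy} is
given by $\partial_\ell^+u_n=(\partial_\ell u_n)^+$. On $\A$, the two
hierarchies do not commute with each other.

Mikhailov proposed to quantise such a system by finding an ideal of
commutation relations that is stable under the flow \cite{Mik}. For
$\partial_1$ he obtained the \textbf{standard} relations
\begin{equation}
\label{eq:standard}
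 u_nu_{n+1}=\omega u_{n+1}u_n,\qquad u_iu_j=u_ju_i\quad(|i-j|\geqslant2),
\end{equation}
where $\omega\in\C^\times$. For $\partial_2$ he also obtained the
\textbf{non-standard} relations
\begin{equation}
\label{eq:nonstandard}
 u_nu_{n+1}=(-1)^n\omega u_{n+1}u_n,\qquad u_iu_j=-u_ju_i\quad(|i-j|\geqslant2).
\end{equation}
Carpentier, Mikhailov and Wang proved that \eqref{eq:standard} is compatible
with every flow and \eqref{eq:nonstandard} with every even flow \cite{CMW22},
and they constructed the quantum Hamiltonians \cite{CMW24}.

More recently, Wang, Carpentier and Mikhailov observed that much of this
structure survives when no quadratic relation is imposed on neighbouring
variables \cite{WCM}. For $\varepsilon=\pm1$, let $\J_\varepsilon$ be the ideal
of $\A$ generated by
\begin{equation}
\label{eq:J}
 u_iu_j-\varepsilon u_ju_i\quad(|i-j|\geqslant2),\qquad
 u_{n+1}u_nu_{n+2}-u_{n+2}u_nu_{n+1}\quad(n\in\Z).
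\end{equation}
Put $\J=\J_1$ and $\hJ=\J_{-1}$. For every $\omega$, the algebras defined by
\eqref{eq:standard} and \eqref{eq:nonstandard} are quotients of $\A/\J$ and
$\A/\hJ$, respectively. Consider the formal series
\begin{equation}
\label{eq:T}
 T(\la)=\sum_{m\geqslant0}\la^mT^{(m)},\qquad
 T^{(m)}=\sum_{k_i>k_{i+1}+1}u_{k_1}\cdots u_{k_m},
\end{equation}
and $Q(\la)=T(\la)T^+(-\la)$. The first integrals $H_\ell$ and
$\widehat H_{2\ell}$ of \cite{WCM} are defined by
\begin{equation}
\label{eq:H}
 \log T(-\la)=-\sum_{\ell\geqslant1}\frac{\la^\ell}{\ell}H_\ell,\qquad
 \log Q(\la)\equiv-\sum_{\ell\geqslant1}\frac{\la^{2\ell}}{\ell}\widehat H_{2\ell}
 \pmod{\hJ}.
\end{equation}

It was shown in \cite{WCM} that $\partial_1$ descends to $\A/\J$, that
$\partial_2$ descends to $\A/\hJ$, and that the first integrals commute. The
authors formulated the next two statements as a conjecture and verified them
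for flows of index at most $4$.

\begin{theorem}[{\cite[Conjecture~(i)]{WCM}}]
\label{thm:intro-J}
The ideal $\J$ is stable under every $\partial_\ell$. In $\A/\J$, for all
$\ell,m\geqslant1$,
\[
 [\partial_\ell,\partial_m^+]=0,\qquad
 [H_\ell,u_0]=K^{(\ell)}-K^{(\ell)+}.
\]
\end{theorem}

\begin{theorem}[{\cite[Conjecture~(ii)]{WCM}}]
\label{thm:intro-hJ}
The ideal $\hJ$ is stable under every $\partial_{2\ell}$. In $\A/\hJ$, for all
$\ell,m\geqslant1$,
\[
 [\partial_{2\ell},\partial_{2m}^+]=0,\qquad
 [\widehat H_{2\ell},u_0]=K^{(2\ell)}-K^{(2\ell)+}.
\]
\end{theorem}

These statements were known in the quantum quotients \cite{CMW22,CMW24,WCM}.
That does not imply the conjecture, because the quantum quotients do not
separate the elements of $\A/\J$ or $\A/\hJ$. For instance,
$u_0u_1^2u_0-u_1u_0^2u_1$ vanishes in all of them, whereas $u_0,u_1$ generate a
free subalgebra of $\A/\J_\varepsilon$. Moreover, the quantum flows are
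recovered from the Hamiltonians on dividing by $1-\omega^\ell$, and
$\A/\J_\varepsilon$ has no parameter $\omega$.

We deduce the stability assertions from a criterion for arbitrary multigraded
ideals. It holds for the Bogoyavlensky hierarchy of any range $p\geqslant1$,
whose definition is recalled in Section~\ref{sec:prelim}; the Volterra
hierarchy is the case $p=1$. For $k\in\Z$ and $j\geqslant1$, define derivations
of $\A$ by
\[
 D_{k,j}u_n=\begin{cases}u_k^ju_n,&k-p\leqslant n<k,\\
 -u_nu_k^j,&k<n\leqslant k+p,\\0,&\text{otherwise},\end{cases}
 \qquad
 E_{k,j}u_n=\begin{cases}(u_{k+1}u_k)^ju_n,&n=k-1,k,\\
 -u_n(u_{k+1}u_k)^j,&n=k+1,k+2,\\0,&\text{otherwise}.\end{cases}
\]
Let $\I_p$ be the ideal generated by the commutators $[u_i,u_j]$ with
$|i-j|>p$.

\begin{theorem}
\label{thm:intro-criterion}
Let $\fa$ be a multigraded ideal of $\A$.
\begin{enumerate}
\item[\textup{(i)}] Let $p\geqslant1$. Then $\fa$ is stable under all
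$\partial_\ell$ if and only if it is stable under all $D_{k,j}$.
\item[\textup{(ii)}] Let $p=1$. Then $\fa$ is stable under all
$\partial_{2\ell}$ if and only if it is stable under all $D_{k,2j}$ and all
$E_{k,j}$.
\item[\textup{(iii)}] If the conditions in \textup{(i)} hold and
$\I_p\subseteq\fa$, then $\fa$ is stable under all $\partial_\ell^+$, and on
$\A/\fa$ one has $[\partial_\ell,\partial_m^+]=0$ and
$\ad H_\ell=\partial_\ell-\partial_\ell^+$.
\end{enumerate}
\end{theorem}

To prove Theorem~\ref{thm:intro-criterion}, we write
$\exp(-\sum_\ell\la^\ell\partial_\ell/\ell)$ as an ordered product of
automorphisms, each determined by a single variable $u_k$. The even flows are
generated by the product of this exponential at $\la$ and at $-\la$. Its
factors do not preserve $\hJ$, but a pentagon identity in the free algebra
rearranges them into factors that do. Modulo the relevant ideal, each factor
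differs from its adjoint by an inner automorphism. We accumulate these inner
automorphisms and identify the results with conjugation by $T(-\la)$ and by
$Q(\la)$.

Several ingredients have classical counterparts. In commuting variables, the
product in question is the discrete-time Bogoyavlensky map of Suris
\cite{Suris}, and its relation to the continuous flows rests on the triangular
factorisation method, as in \cite{Symes}. In the quantum algebra
\eqref{eq:standard}, the factors are conjugations by quantum dilogarithms. Such
products are used in lattice models by Faddeev and Volkov \cite{FV}, and the
pentagon identity in that setting is due to Faddeev and Kashaev \cite{FK}.
Substitutions of a similar kind in free variables occur in work of Kontsevich
\cite{Kon}. We prove all the identities that we need directly in $\A$.

Our last result extends Mikhailov's classification from the first two flows to
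all of them. Let $\boldsymbol\omega=(\omega_{ij})$ be non-zero scalars with
$\omega_{ii}=1$ and $\omega_{ji}=\omega_{ij}^{-1}$, and let
$\fq(\boldsymbol\omega)$ be the ideal generated by all
$u_iu_j-\omega_{ij}u_ju_i$.

\begin{theorem}
\label{thm:intro-class}
Let $p=1$ and fix $\ell\geqslant1$. The ideal $\fq(\boldsymbol\omega)$ is stable
under $\partial_\ell$ if and only if its relations are \eqref{eq:standard}, or
$\ell$ is even and its relations are \eqref{eq:nonstandard}.
\end{theorem}

The sufficiency in Theorem~\ref{thm:intro-class} is the result of \cite{CMW22}
quoted above; our contribution is the necessity for $\ell\geqslant3$.

Section~\ref{sec:prelim} defines the hierarchies and reduces the problem to
finite chains. Section~\ref{sec:elementary} introduces the elementary
automorphisms, and Section~\ref{sec:factorisation} proves the factorisations.
In Section~\ref{sec:stable}, we establish the stability criterion and apply it
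to $\J$ and $\hJ$. We complete the proofs of Theorems~\ref{thm:intro-J} and
\ref{thm:intro-criterion} in Section~\ref{sec:heis}, and that of
Theorem~\ref{thm:intro-hJ} in Section~\ref{sec:heis-even}.
Section~\ref{sec:class} proves Theorem~\ref{thm:intro-class}.

\section{The hierarchy and multigraded ideals}
\label{sec:prelim}

Throughout, ideals are two-sided, $\ad h=[h,\,\cdot\,]$, and
$\Ad(Y)f=YfY^{-1}$. We take reversal to be $\C$-linear. The involution of
\cite{WCM} is antilinear, but the two agree on $K^{(\ell)}$ and $T^{(m)}$, which
have integer coefficients. For a linear operator $F$, put $F^+(f)=F(f^+)^+$, so
that $(FG)^+=F^+G^+$.

\subsection{The Lax form}

Fix $p\geqslant1$. Let $\sL$ be the $\Z\times\Z$ matrix whose non-zero entries
are $\sL_{n,n+1}=1$ and $\sL_{n,n-p}=u_n$. Put $\sM=\sL^{p+1}$ and
$X_n^{(\ell)}=(\sM^\ell)_{nn}$. Thus $X_n^{(\ell)}$ is the sum of the weights of
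the closed walks of length $(p+1)\ell$ starting at $n$. A step $j\to j+1$ has
weight $1$, a step $j\to j-p$ has weight $u_j$, and weights are multiplied from
left to right.

\begin{definition}
The \textbf{Bogoyavlensky hierarchy} of range $p$ consists of the derivations
\begin{equation}
\label{eq:flow}
 \partial_\ell u_n=X_n^{(\ell)}u_n-u_nX_{n-p}^{(\ell)}\qquad(\ell\geqslant1).
\end{equation}
\end{definition}

A subscript $\geqslant0$ on a matrix denotes its upper triangular part,
including the diagonal. Put $\sB_\ell=(\sM^\ell)_{\geqslant0}$. Only diagonals
of index divisible by $p+1$ occur in $\sM^\ell$. Hence
$[\sB_\ell,\sL]=-[\sM^\ell-\sB_\ell,\sL]$ is supported on the diagonal of index
$-p$, and \eqref{eq:flow} is equivalent to
\begin{equation}
\label{eq:Lax}
 \partial_\ell\sL=[\sB_\ell,\sL].
\end{equation}
We recall why the flows commute. The upper triangular part of the identity
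$[\sM^k,\sM^\ell]=0$ gives
$\partial_k\sB_\ell-\partial_\ell\sB_k=[\sB_k,\sB_\ell]$. By \eqref{eq:Lax} and
the Jacobi identity, $[\partial_k,\partial_\ell]\sL=0$.

For general $p$, we define $T(\la)$ and $H_\ell$ by \eqref{eq:T} and
\eqref{eq:H}, with the summation condition replaced by $k_i>k_{i+1}+p$.

\subsection{Reduction to finite chains}

The \textbf{multidegree} of a word is $d=\sum_nd_ne_n$, where $d_n$ counts the
occurrences of $u_n$. An ideal is \textbf{multigraded} if it is spanned by
multihomogeneous elements. The ideals $\I_p$, $\J_\varepsilon$ and
$\fq(\boldsymbol\omega)$ are multigraded. The infinite sums $T^{(m)}$, $H_\ell$
and $\widehat H_{2\ell}$ belong to the algebra $\prod_d\A_d$. Congruences in
this algebra modulo a multigraded ideal are understood in each multidegree
separately.

For a finite interval $\Lambda=[r,s]$, let $\A_\Lambda$ be the subalgebra
generated by $u_r,\ldots,u_s$, and put $\fa_\Lambda=\fa\cap\A_\Lambda$. Setting
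$u_n=0$ for $n\notin\Lambda$ is a homomorphism $\A\to\A_\Lambda$, which retains
exactly the components with multidegree supported in $\Lambda$. Each of the
derivations $\partial_\ell$, $\partial_\ell^+$, $D_{k,j}$, $E_{k,j}$ sends $u_n$
into the ideal generated by $u_n$, and so induces a derivation of
$\A_\Lambda$.

It follows that a multigraded ideal $\fa$ is stable under one of these
derivations if and only if every $\fa_\Lambda$ is stable under the induced one.
Likewise, a congruence modulo $\fa$ holds if and only if it holds after every
such truncation. We may therefore work \textbf{on the chain $\Lambda$}, that is,
in $\A_\Lambda$ with the convention $u_n=0$ for $n\notin\Lambda$. There $T(\la)$
is a polynomial.

\subsection{Exponentials}

Let $X=\sum_{\ell\geqslant1}\la^\ell X_\ell$, where the $X_\ell$ are linear
operators on $\A_\Lambda$. Since $X=\log(\exp X)$, the subspace
$\fa_\Lambda[[\la]]$ is stable under $\exp X$ if and only if $\fa_\Lambda$ is
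stable under every $X_\ell$. We use this observation without further comment.

\begin{lemma}
\label{lem:exp}
Let $\delta_\ell,\delta'_\ell$ be derivations of a $\C$-algebra $R$, and let
$h_\ell\in R$. Put
\[
 \Theta=\exp\Bigl(-\sum_{\ell\geqslant1}\frac{t^\ell}{\ell}\delta_\ell\Bigr),\quad
 \Theta'=\exp\Bigl(-\sum_{\ell\geqslant1}\frac{t^\ell}{\ell}\delta'_\ell\Bigr),\quad
 Y=\exp\Bigl(-\sum_{\ell\geqslant1}\frac{t^\ell}{\ell}h_\ell\Bigr).
\]
Suppose that the $\delta_\ell$ commute pairwise and annihilate $Y$, and that
$\Theta=\Ad(Y)\Theta'$. Then $[\delta_\ell,\delta'_m]=0$ and
$\ad h_\ell=\delta_\ell-\delta'_\ell$ for all $\ell,m$.
\end{lemma}

\begin{proof}
Each $\delta_\ell$ commutes with $\Theta$ and $\Ad(Y)$, hence with $\Theta'$,
and hence with every coefficient of $\log\Theta'$. Therefore
\[
 \ad(\log Y)=\log\Ad(Y)=\log(\Theta\Theta'^{-1})=\log\Theta-\log\Theta'.
\]
Comparing coefficients completes the proof.
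\end{proof}

\section{Elementary automorphisms}
\label{sec:elementary}

We now exponentiate the derivations $D_{k,j}$ and $E_{k,j}$. All automorphisms
below are $\la$-adically continuous and $\C[[\la]]$-linear.

\subsection{One-site and two-site substitutions}

Let $h=\exp(\sum_{j\geqslant1}\eta_ju_k^j)$, where $\eta_j\in\la\C[[\la]]$ and
$\eta_j\to0$. Since $D_{k,j}u_k=0$, the automorphism
$m_k[h]=\exp(\sum_j\eta_jD_{k,j})$ is given by
\begin{equation}
\label{eq:m}
 u_n\mapsto hu_n\quad(k-p\leqslant n<k),\qquad
 u_n\mapsto u_nh^{-1}\quad(k<n\leqslant k+p).
\end{equation}
It fixes the other generators, and $m_k[h]m_k[h']=m_k[hh']$. We abbreviate
$m_k(\la)=m_k[1-\la u_k]$.

For $p=1$, put $z_k=u_{k+1}u_k$ and let
$h=\exp(\sum_{j\geqslant1}\eta_jz_k^j)$. Since $E_{k,j}z_k=0$, the automorphism
$g_k[h]=\exp(\sum_j\eta_jE_{k,j})$ is given by
\begin{equation}
\label{eq:g}
 u_n\mapsto hu_n\quad(n=k-1,k),\qquad
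 u_n\mapsto u_nh^{-1}\quad(n=k+1,k+2),
\end{equation}
and fixes the other generators.

A product $G_1\cdots G_q$ of these automorphisms can be computed from left to
right. Indeed, the sequence $(G_1\cdots G_i(u_n))_n$ is obtained by applying the
substitution rule for $G_i$ to the entries of the sequence
$(G_1\cdots G_{i-1}(u_n))_n$. We call the latter the \textbf{current sequence}
when $G_i$ is reached.

\subsection{The pentagon identity}

\begin{lemma}
\label{lem:pentagon}
Let $p=1$, and let $\mu$ be a scalar multiple of $\la$. Then $m_j(\la)$ commutes
with $m_k(\mu)$ for $|j-k|\geqslant2$, and
\begin{equation}
\label{eq:pentagon}
 m_{k+1}(\la)\,m_k(\mu)=m_k(\mu)\,g_k[1+\la\mu z_k]\,m_{k+1}(\la).
\end{equation}
\end{lemma}

\begin{proof}
If $|j-k|\geqslant2$, each automorphism fixes both $u_j$ and $u_k$. At most one
generator is moved by both, and it is multiplied on opposite sides. Hence the
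two commute.

For \eqref{eq:pentagon}, take $k=1$. Only $u_0,\ldots,u_3$ are moved. Put
\[
 \alpha=1-\mu u_1,\qquad\beta=1-\la u_2,\qquad\gamma=1-\mu\beta u_1.
\]
The left-hand side produces the sequence
\begin{equation}
\label{eq:pent-result}
 (\gamma u_0,\ \beta u_1,\ u_2\gamma^{-1},\ u_3\beta^{-1}).
\end{equation}
On the right-hand side, the first factor produces
$(\alpha u_0,u_1,u_2\alpha^{-1},u_3)$. The second factor uses the multiplier
$h=1+\la\mu u_2\alpha^{-1}u_1=\gamma\alpha^{-1}$ and produces
$(\gamma u_0,hu_1,u_2\gamma^{-1},u_3h^{-1})$. The third uses
$\beta'=1-\la u_2\gamma^{-1}$. Since
\[
 \beta'h=h-\la u_2\alpha^{-1}=1-\la u_2\alpha^{-1}(1-\mu u_1)=\beta,
\]
the result is again \eqref{eq:pent-result}.
\end{proof}

\section{Factorisation of the hierarchy}
\label{sec:factorisation}

In this section, we work on a chain $\Lambda=[r,s]$ and impose no relations.

\subsection{The full hierarchy}

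Put $\Phi_\la=m_r(\la)m_{r+1}(\la)\cdots m_s(\la)$ and
$\widetilde u_n=\Phi_\la(u_n)$. Let $y_n$ be the $n$th entry of the current
sequence when $m_n(\la)$ is reached, with $y_n=0$ for $n\notin\Lambda$. Put
$c_n=1-\la y_n$. By \eqref{eq:m},
\begin{equation}
\label{eq:miura}
 u_n=y_nc_{n-1}\cdots c_{n-p},\qquad
 \widetilde u_n=c_{n+p}\cdots c_{n+1}y_n.
\end{equation}

We consider matrices over $\A_\Lambda[[\la]]$ that have finitely many non-zero
diagonals modulo each power of $\la$. They form an algebra in which every
matrix congruent to $1$ modulo $\la$ is invertible. Let $\sB$ be the matrix with
non-zero entries
\[
 \sB_{nn}=b_n=c_{n+p}\cdots c_n,\qquad\sB_{n,n+p+1}=-\la,
\]
and put $\widetilde\sL=\Phi_\la(\sL)$ and $\widetilde\sM=\Phi_\la(\sM)$.

\begin{lemma}
\label{lem:darboux}
One has $\widetilde\sL\sB=\sB\sL$. The matrix $\sN=(1-\la\sM)\sB^{-1}$ is lower
triangular with diagonal entries $1$.
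\end{lemma}

\begin{proof}
The first assertion amounts to
\[
 \widetilde u_nb_{n-p}=b_nu_n,\qquad
 b_{n+1}-b_n=\la(\widetilde u_n-u_{n+p+1}).
\]
The first equality follows from \eqref{eq:miura}, since $y_n$ commutes with
$c_n$. For the second, put $C=c_{n+p}\cdots c_{n+1}$. Then
$b_{n+1}-b_n=c_{n+p+1}C-Cc_n=\la(Cy_n-y_{n+p+1}C)$, and \eqref{eq:miura} applies
again.

It follows that $\sN\widetilde\sL=\sL\sN$. The $(n,n+k+1)$ entry of this
identity reads
\[
 \sN_{n,n+k}+\sN_{n,n+k+p+1}\widetilde u_{n+k+p+1}
 =\sN_{n+1,n+k+1}+u_n\sN_{n-p,n+k+1}.
\]
Work modulo a fixed power of $\la$, and use descending induction on
$k\geqslant0$. The two terms on the diagonal of index $k+p+1$ vanish, so
$\sN_{n,n+k}$ is independent of $n$. For $n\ll0$, it takes the same value as
when all the $u_j$ are zero. In that case $\sB=1-\la\sM$ and $\sN=1$. Thus
$\sN_{n,n+k}=\delta_{k0}$.
\end{proof}

\begin{theorem}
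\label{thm:factor}
On every finite chain,
\begin{equation}
\label{eq:factor}
 \exp\Bigl(-\sum_{\ell\geqslant1}\frac{\la^\ell}{\ell}\partial_\ell\Bigr)
 =m_r(\la)m_{r+1}(\la)\cdots m_s(\la).
\end{equation}
\end{theorem}

\begin{proof}
Let a dot denote $\la\,d/d\la$. Differentiate $1-\la\sM=\sN\sB$, and multiply by
$\sN^{-1}=\sB(1-\la\sM)^{-1}$ on the left and by $\sB^{-1}$ on the right. Since
$\sB\sM\sB^{-1}=\widetilde\sM$, we obtain
\[
 \sN^{-1}\dot\sN+\dot\sB\sB^{-1}=-\sum_{\ell\geqslant1}\la^\ell\widetilde\sM^\ell.
\]
The first summand on the left is strictly lower triangular, and the second is
upper triangular. Hence
$\dot\sB\sB^{-1}=-\sum_\ell\la^\ell\Phi_\la(\sB_\ell)$. Differentiating
$\widetilde\sL=\sB\sL\sB^{-1}$ and using \eqref{eq:Lax} gives
\[
 \dot\Phi_\la(\sL)=[\dot\sB\sB^{-1},\widetilde\sL]
 =-\sum_{\ell\geqslant1}\la^\ell\Phi_\la(\partial_\ell\sL).
\]
By the Leibniz rule, $\dot\Phi_\la=-\Phi_\la\sum_\ell\la^\ell\partial_\ell$ on
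all of $\A_\Lambda$. This equation and $\Phi_0=1$ determine $\Phi_\la$. The
left-hand side of \eqref{eq:factor} is a solution, because the flows commute.
\end{proof}

Define polynomials $P_n(\la)$ by $P_n=1$ for $n<r$ and
\begin{equation}
\label{eq:P}
 P_n=P_{n-1}-\la u_nP_{n-p-1}.
\end{equation}
Then $P_n=T(-\la)$ for $n\geqslant s$. For $p=1$, the conservation law below is
\cite[Lemma~2]{WCM}.

\begin{proposition}
\label{prop:T}
One has $T(-\la)=c_sc_{s-1}\cdots c_r$, and $\partial_\ell T^{(m)}=0$ for all
$\ell,m$.
\end{proposition}

\begin{proof}
If $P_j=c_jP_{j-1}$ for $j<n$, then \eqref{eq:P} and \eqref{eq:miura} give
\[
 P_nP_{n-1}^{-1}=1-\la u_nc_{n-p}^{-1}\cdots c_{n-1}^{-1}=c_n.
\]
The first assertion follows by induction.

Let $\xi$ be a central invertible variable, and put
$\psi_n=\xi^nP_{n-1}(\xi^{-p-1})$. By \eqref{eq:P}, $\psi$ is the unique solution
of $\sL\psi=\xi\psi$ with $\psi_n=\xi^n$ for $n\ll0$. By
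Lemma~\ref{lem:darboux}, $\sB\psi$ solves the same equation with
$\widetilde\sL$ in place of $\sL$. Its entries for $n\ll0$ are
$(1-\la\xi^{p+1})\xi^n$, so
\[
 \sB\psi=(1-\la\xi^{p+1})\Phi_\la(\psi).
\]
For $n\gg0$, the entries of the left-hand side are
$(1-\la\xi^{p+1})\xi^nT(-\xi^{-p-1})$. Thus $\Phi_\la$ fixes every $T^{(m)}$, and
$\log\Phi_\la$ annihilates it.
\end{proof}

\subsection{The even Volterra flows}

Let $p=1$ and $t=\la^2$. By Theorem~\ref{thm:factor},
\begin{equation}
\label{eq:Psi}
 \Psi=\Phi_\la\Phi_{-\la}
 =\exp\Bigl(-\sum_{\ell\geqslant1}\frac{t^\ell}{\ell}\partial_{2\ell}\Bigr).
\end{equation}

\begin{theorem}
\label{thm:factor-even}
Put $\overline m_k=m_k[1-tu_k^2]$ and $\overline g_k=g_k[1-tz_k]$. On every
finite chain,
\begin{equation}
\label{eq:factor-even}
 \Psi=\overline m_r\,\overline g_r\,\overline m_{r+1}\,\overline g_{r+1}\cdots
 \overline g_{s-1}\,\overline m_s.
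\end{equation}
\end{theorem}

\begin{proof}
The commutation relations in Lemma~\ref{lem:pentagon} give
\[
 \Psi=m_r(\la)\bigl(m_{r+1}(\la)m_r(-\la)\bigr)\cdots
 \bigl(m_s(\la)m_{s-1}(-\la)\bigr)m_s(-\la).
\]
Apply \eqref{eq:pentagon} to each bracket, and use
$m_k(\la)m_k(-\la)=\overline m_k$.
\end{proof}

\section{Stable ideals}
\label{sec:stable}

The two factorisations reduce stability under a hierarchy to a local question.

\subsection{The stability criterion}

\begin{proof}[Proof of Theorem~\ref{thm:intro-criterion}\textup{(i), (ii)}]
It suffices to work on a chain $\Lambda$. Note that
\[
 \log m_k(\la)=-\sum_j\frac{\la^j}{j}D_{k,j},\qquad
 \log\overline m_k=-\sum_j\frac{t^j}{j}D_{k,2j},\qquad
 \log\overline g_k=-\sum_j\frac{t^j}{j}E_{k,j}.
\]
The sufficiency of the two conditions therefore follows from
\eqref{eq:factor}, \eqref{eq:Psi} and \eqref{eq:factor-even}.

For the converse, let $F$ be a product of elementary automorphisms. Write
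$F=\sum_dF^d$, where $F^d$ raises the multidegree by $d$. For
$\Sigma\subseteq\Lambda$, let $F|_\Sigma$ be the sum of the $F^d$ with $d$
supported in $\Sigma$. All shifts $d$ are non-negative, so
$(FG)|_\Sigma=F|_\Sigma\,G|_\Sigma$. Hence
\[
 \Phi_\la|_{\{k\}}=m_k(\la),\qquad
 \Psi|_{\{k\}}=\overline m_k,\qquad
 \Psi|_{\{k,k+1\}}=\overline m_k\,\overline g_k\,\overline m_{k+1}.
\]
A multigraded ideal stable under $F$ is stable under every $F|_\Sigma$. Thus
stability under $\Phi_\la$ implies stability under each $m_k(\la)$. Stability
under $\Psi$ implies stability under each $\overline m_k$, and then under each
$\overline g_k$. Taking logarithms proves the necessity.
\end{proof}

\subsection{The ideals \texorpdfstring{$\J$ and $\hJ$}{J and J-hat}}

Let $p=1$. Modulo the quadratic relations in \eqref{eq:J}, the cubic relation
\textbf{centred at $n$} can be written as
\begin{equation}
\label{eq:cubic}
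 u_n(u_{n-1}u_{n+1})=\varepsilon(u_{n-1}u_{n+1})u_n.
\end{equation}

\begin{lemma}
\label{lem:z}
Let $a\in\{u_{k-1},u_k\}$ and $b\in\{u_{k+1},u_{k+2}\}$. In
$\A/\J_\varepsilon$,
\[
 az_k=z_k^+a,\qquad z_kb=bz_k^+.
\]
In particular, $z_k$ commutes with $ba$. Both $z_k$ and $z_k^+$ commute with
$u_j$ for $j\leqslant k-2$ and for $j\geqslant k+3$.
\end{lemma}

\begin{proof}
The cases $a=u_k$ and $b=u_{k+1}$ hold in $\A$. The cases $a=u_{k-1}$ and
$b=u_{k+2}$ are the cubic relations in \eqref{eq:J}, with $n=k-1$ and $n=k$,
after the two non-adjacent letters are interchanged on both sides where
necessary. The last assertion holds because $\varepsilon^2=1$.
\end{proof}

\begin{proposition}
\label{prop:stable}
The ideal $\J$ is stable under all $D_{k,j}$. The ideal $\hJ$ is stable under
all $D_{k,2j}$ and all $E_{k,j}$.
\end{proposition}

\begin{proof}
Take $k=0$. We check that the images of the generators under the corresponding
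elementary automorphisms satisfy the defining relations of
$\A/\J_\varepsilon$.

First consider $m_0[h]$, where $h$ is a series in $u_0$ if $\varepsilon=1$ and
in $u_0^2$ if $\varepsilon=-1$. Then $h$ commutes with $u_j$ for $j\neq\pm1$ and,
by \eqref{eq:cubic}, with $u_{-1}u_1$. The products $u_{-1}u_1$ and $u_1u_{-1}$
are therefore unchanged. This gives their quadratic relation and the cubic
relation centred at $0$. Every other relation involves at most one of
$u_{-1},u_1$, and its remaining letters commute with $h$. Both sides of such a
relation are unchanged, or both are multiplied by $h$ on the left, or both by
$h^{-1}$ on the right.

Next consider $g_0[h]$, where $h$ is a series in $z_0$. For $a,b$ as in
Lemma~\ref{lem:z}, one has
\begin{equation}
\label{eq:ah}
 ah=h^+a,\qquad hb=bh^+.
\end{equation}
If $a,b$ are not neighbours, then $h$ commutes with $ab=\varepsilon ba$, so both
$ab$ and $ba$ are unchanged. In each remaining quadratic relation, at most one
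letter is moved and the other commutes with $h$.

It remains to check \eqref{eq:cubic} for $-2\leqslant n\leqslant3$. For $n=-2$
and $n=3$, only one letter is moved, and the other two commute with $h$. For
$n=0$ and $n=1$, the product $u_{n-1}u_{n+1}$ is unchanged and commutes with
$h$. For $n=-1$, equation \eqref{eq:ah} shows that both sides are multiplied on
the left by $hh^+$. For $n=2$, both sides are multiplied on the right by
$(hh^+)^{-1}$. Hence all the relations are preserved.
\end{proof}

\begin{corollary}
\label{cor:stable}
The ideal $\J$ is stable under all $\partial_\ell$ and $\partial_\ell^+$. The
ideal $\hJ$ is stable under all $\partial_{2\ell}$ and $\partial_{2\ell}^+$.
\end{corollary}

\begin{proof}
Combine Proposition~\ref{prop:stable} with
Theorem~\ref{thm:intro-criterion}(i), (ii). For the adjoint flows, observe that
$\J_\varepsilon$ is stable under reversal.
\end{proof}

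\section{The Heisenberg form of the flows}
\label{sec:heis}

We compare each elementary automorphism with its adjoint and then multiply the
comparisons together.

\begin{lemma}
\label{lem:local-inner}
As maps into the indicated quotient, the following identities hold.
\begin{enumerate}
\item[\textup{(i)}] $m_k[h]=\Ad(h)\,m_k[h]^+$ modulo $\I_p$. For $p=1$, the same
holds modulo $\hJ$ if $h$ is a series in $u_k^2$.
\item[\textup{(ii)}] For $p=1$, $g_k[h]=\Ad(hh^+)\,g_k[h]^+$ modulo
$\J_\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both sides are algebra homomorphisms, so we need only compare them on the
generators. The adjoint $m_k[h]^+$ sends $u_n$ to $u_nh$ for
$k-p\leqslant n<k$, and to $h^{-1}u_n$ for $k<n\leqslant k+p$. Conjugation by
$h$ gives \eqref{eq:m}. The other generators commute with $h$. This proves (i).

For $a,b$ as in Lemma~\ref{lem:z}, the adjoint $g_k[h]^+$ sends $a$ to $ah^+$
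and $b$ to $(h^+)^{-1}b$. By \eqref{eq:ah},
\[
 \Ad(hh^+)(ah^+)=hh^+ah^{-1}=ha,\qquad
 \Ad(hh^+)\bigl((h^+)^{-1}b\bigr)=hb(h^+)^{-1}h^{-1}=bh^{-1}.
\]
The other generators commute with $hh^+$.
\end{proof}

\begin{lemma}
\label{lem:accumulate}
Let $G_i,G_i'$ be automorphisms of an algebra such that $G_i=\Ad(w_i)G'_i$. Put
$F_i=G_1\cdots G_i$ and $F'_i=G'_1\cdots G'_i$. Then $F_i=\Ad(Y_i)F'_i$, where
$Y_0=1$ and $Y_i=F_{i-1}(w_i)Y_{i-1}$.
\end{lemma}

\begin{proof}
Use $F_i=F_{i-1}\Ad(w_i)G'_i=\Ad(F_{i-1}(w_i))F_{i-1}G'_i$ and induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-criterion}\textup{(iii)}]
Work on a chain $\Lambda$. Each $m_k(\la)$ preserves $\fa_\Lambda[[\la]]$. Since
$\I_p\subseteq\fa$, so does $m_k(\la)^+$, by Lemma~\ref{lem:local-inner}(i).
Hence $\Phi_\la^+$ and the $\partial_\ell^+$ descend to the quotient.

Apply Lemma~\ref{lem:accumulate} to \eqref{eq:factor}. When $m_k(\la)$ is
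reached, the current value of $1-\la u_k$ is $c_k$. By
Proposition~\ref{prop:T},
\[
 \Phi_\la=\Ad(c_s\cdots c_r)\,\Phi_\la^+=\Ad(T(-\la))\,\Phi_\la^+
\]
on $(\A_\Lambda/\fa_\Lambda)[[\la]]$. The same proposition gives
$\partial_\ell T=0$. The result follows from Lemma~\ref{lem:exp}, with $t=\la$,
$\delta_\ell=\partial_\ell$, $\delta_\ell'=\partial_\ell^+$ and
$h_\ell=H_\ell$.
\end{proof}

The ideal $\J$ contains $\I_1$ and, by Corollary~\ref{cor:stable}, satisfies the
hypotheses of Theorem~\ref{thm:intro-criterion}(iii). This proves
Theorem~\ref{thm:intro-J}, and with it \cite[Conjecture~(i)]{WCM}.

\section{The Heisenberg form of the even flows}
\label{sec:heis-even}

In this section, $p=1$, $t=\la^2$, and all calculations take place in
$(\A_\Lambda/\hJ_\Lambda)[[\la]]$. Lemma~\ref{lem:accumulate} shows that $\Psi$
and $\Psi^+$ differ by an inner automorphism. We identify the conjugating
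element with $Q(\la)$.

\subsection{A recursion for \texorpdfstring{$Q$}{Q}}

Put $M_n=N_n=Q_n=1$ and $W_n=0$ for $n<r$. For $n\geqslant r$, define
\begin{equation}
\label{eq:rec}
\begin{aligned}
 W_n&=u_nN_{n-1},&
 M_n&=Q_{n-1}-tu_nW_{n-1},\\
 N_n&=Q_{n-1}-tW_{n-1}u_n,\qquad&
 Q_n&=N_n-tu_nW_{n-1}-tu_nQ_{n-2}u_n.
\end{aligned}
\end{equation}
These are polynomials in $t$ and the $u_j$ with $j\leqslant n$. All words in
$M_n,N_n,Q_n$ have even length, so these three elements commute with $u_j$ for
$j\geqslant n+2$.

\begin{lemma}
\label{lem:Q}
For every $n$,
\begin{equation}
\label{eq:sym}
 W_n=M_{n-1}u_n,\qquad W_n^+=W_n,\qquad M_n^+=N_n,\qquad Q_n^+=Q_n.
\end{equation}
Moreover, $Q_s=Q(\la)=Q(-\la)$.
\end{lemma}

\begin{proof}
By \eqref{eq:rec} and the commutation just noted,
\[
 M_{n-1}u_n-u_nN_{n-1}
 =-t\,(u_{n-1}u_{n-2}u_n-u_nu_{n-2}u_{n-1})N_{n-3}=0.
\]
This is the first identity in \eqref{eq:sym}. The other three follow from it
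and \eqref{eq:rec} by simultaneous induction.

Put $R_n=P_n(-\la)^+$, so that $R_n=R_{n-1}+\la R_{n-2}u_n$. We claim that
\[
 P_nR_{n-1}=M_n-\la W_n,\qquad P_{n-1}R_n=N_n+\la W_n,\qquad P_nR_n=Q_n.
\]
This is clear for $n<r$. Assuming it at smaller indices, we obtain
\begin{align*}
 P_nR_{n-1}&=Q_{n-1}-\la u_n(N_{n-1}+\la W_{n-1})=M_n-\la W_n,\\
 P_{n-1}R_n&=Q_{n-1}+\la(M_{n-1}-\la W_{n-1})u_n=N_n+\la W_n,\\
 P_nR_n&=N_n+\la W_n-\la u_n(N_{n-1}+\la W_{n-1}+\la Q_{n-2}u_n)=Q_n.
\end{align*}
Thus $Q_s=T(-\la)T^+(\la)=Q(-\la)$. Since $Q_s$ is a polynomial in $t$, it also
equals $Q(\la)$.
\end{proof}

\subsection{The conjugating element}

We follow the current sequence through the product \eqref{eq:factor-even}. Let
$v_n$ be its $n$th entry when $\overline g_{n-1}$ is reached, with $v_r=u_r$. Let
$x_n$ be its $n$th entry when $\overline m_n$ is reached. For $n<r$, put
$v_n=x_n=0$. Set
\[
 h_n=1-tv_nx_{n-1},\qquad h'_n=1-tx_{n-1}v_n,\qquad f_n=1-tx_n^2.
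\]
The substitution rules \eqref{eq:m} and \eqref{eq:g} give
\begin{equation}
\label{eq:vx}
 v_nf_{n-1}h_{n-1}=u_n,\qquad x_nh_n=v_n.
\end{equation}

Let $F_n$ be the initial part of \eqref{eq:factor-even} that ends with
$\overline m_n$. By Lemmas~\ref{lem:local-inner} and \ref{lem:accumulate},
\begin{equation}
\label{eq:Y}
 F_n=\Ad(Y_n)F_n^+,\qquad Y_n=f_nh_nh'_nY_{n-1},
\end{equation}
where $Y_n=1$ for $n<r$. Since $F_n(u_n)=x_n$ and $F_n^+(u_n)=x_n^+$, it follows
that
\begin{equation}
\label{eq:xY}
 x_nY_n=Y_nx_n^+.
\end{equation}

\begin{proposition}
\label{prop:YQ}
For every $n\leqslant s$,
\[
 h'_nQ_{n-1}=N_n,\qquad h_nQ_{n-1}=M_n,\qquad x_nM_n=W_n,\qquad Y_n=Q_n.
\]
In particular, $\Psi=\Ad(Q(\la))\Psi^+$.
\end{proposition}

\begin{proof}
The identities are clear for $n<r$. Assume that they hold at all indices
smaller than $n$. Equations \eqref{eq:vx} and \eqref{eq:Y} give
\[
 v_nQ_{n-1}=v_nf_{n-1}h_{n-1}h'_{n-1}Q_{n-2}=u_nN_{n-1}=W_n.
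\]
Hence, by \eqref{eq:sym},
\[
 h'_nQ_{n-1}=Q_{n-1}-tx_{n-1}M_{n-1}u_n=Q_{n-1}-tW_{n-1}u_n=N_n.
\]
Next, \eqref{eq:xY} and \eqref{eq:sym} give
\begin{equation}
\label{eq:vxQ}
 v_nx_{n-1}Q_{n-1}=u_nN_{n-1}x_{n-1}^+=u_n(x_{n-1}M_{n-1})^+=u_nW_{n-1}.
\end{equation}
Therefore $h_nQ_{n-1}=M_n$, and then $x_nM_n=v_nQ_{n-1}=W_n$.

It remains to compute $Y_n$. Since $v_nh'_n=h_nv_n$ and $x_nh_n=v_n$, one has
$x_n^2h_nh'_n=v_n^2$. Thus $f_nh_nh'_n=h_nh'_n-tv_n^2$, and
\[
 Y_n=h_nN_n-tv_nW_n=N_n-tv_n(x_{n-1}N_n+W_n).
\]
By \eqref{eq:rec}, \eqref{eq:sym} and the induction hypothesis,
\begin{align*}
 x_{n-1}N_n+W_n
 &=x_{n-1}Q_{n-1}+(M_{n-1}-tx_{n-1}W_{n-1})u_n\\
 &=x_{n-1}Q_{n-1}+f_{n-1}h_{n-1}Q_{n-2}u_n.
\end{align*}
Multiplying on the left by $v_n$ and using \eqref{eq:vxQ} and \eqref{eq:vx}, we
obtain
\[
 Y_n=N_n-tu_nW_{n-1}-tu_nQ_{n-2}u_n=Q_n.
\]
The final assertion follows from \eqref{eq:Y} at $n=s$ and Lemma~\ref{lem:Q}.
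\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-hJ}]
Stability is Corollary~\ref{cor:stable}. Modulo $\hJ$, one has
$T^{(m)+}=(-1)^{m(m-1)/2}T^{(m)}$. By Proposition~\ref{prop:T}, the derivations
$\partial_{2\ell}$ therefore annihilate $Q(\la)$ in the quotient. In view of
\eqref{eq:Psi} and Proposition~\ref{prop:YQ}, Lemma~\ref{lem:exp} applies with
$\delta_\ell=\partial_{2\ell}$, $\delta'_\ell=\partial_{2\ell}^+$ and $Y=Q(\la)$.
By \eqref{eq:H}, it gives $[\partial_{2\ell},\partial_{2m}^+]=0$ and
$\ad\widehat H_{2\ell}=\partial_{2\ell}-\partial_{2\ell}^+$ on every finite
chain, and hence on $\A/\hJ$.
\end{proof}

This establishes \cite[Conjecture~(ii)]{WCM}.

\begin{remark}
In \cite{WCM}, the range of the quadratic relations is written as
$|i-j|\neq1$. We have read it as $|i-j|\geqslant2$, in agreement with
\eqref{eq:nonstandard}. Admitting $i=j$ would add the elements $u_n^2$ to $\hJ$.
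The larger ideal is also stable under the even flows. Indeed, each $D_{k,2j}$
has image in it, and \eqref{eq:ah} shows that $g_k[h]$ sends $u_n^2$ to a
multiple of $u_n^2$ modulo $\hJ$. Thus Theorem~\ref{thm:intro-hJ} holds under
either reading.
\end{remark}

\section{Quantisations of a single flow}
\label{sec:class}

Let $p=1$. The ordered monomials form a basis of $\A/\fq(\boldsymbol\omega)$, and
two words of equal multidegree are proportional in this algebra. For a word $z$
of multidegree $d$, one has $zu_j=\chi_ju_jz$, where
$\chi_j=\prod_i\omega_{ij}^{d_i}$.

\begin{lemma}
\label{lem:monomial}
Let $\delta$ be a derivation of $\A$ such that $\delta u_j\equiv\kappa_jzu_j$
modulo $\fq(\boldsymbol\omega)$, where $\kappa_j\in\C$. Then $\delta$ preserves
$\fq(\boldsymbol\omega)$ if and only if
\begin{equation}
\label{eq:kappa}
 \kappa_i(1-\chi_j^{-1})=\kappa_j(1-\chi_i^{-1})\qquad(i,j\in\Z).
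\end{equation}
\end{lemma}

\begin{proof}
The image of $u_iu_j-\omega_{ij}u_ju_i$ under $\delta$ is congruent to
$(\kappa_i+\kappa_j\chi_i^{-1}-\kappa_j-\kappa_i\chi_j^{-1})zu_iu_j$, and
$zu_iu_j$ is non-zero in the quotient.
\end{proof}

In particular, if \eqref{eq:kappa} holds and some $\kappa_i$ is non-zero, then
$\chi_j=1$ whenever $\kappa_j=0$.

\begin{proof}[Proof of Theorem~\ref{thm:intro-class}]
Put $\omega_n=\omega_{n,n+1}$. Suppose that $\fq(\boldsymbol\omega)$ is stable
under $\partial_\ell$. It is then stable under each multihomogeneous component
$\partial_\ell^d$, which is a derivation of the kind considered in
Lemma~\ref{lem:monomial}. We use three components, computed from
\eqref{eq:flow} and the description of $X_n^{(\ell)}$ by walks.

First take $d=\ell e_k$, so that $\partial_\ell^d=D_{k,\ell}$. With
$z=u_k^\ell$, one has $\kappa_{k-1}=1$ and $\kappa_{k+1}=-\chi_{k+1}^{-1}$, and
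the other $\kappa_j$ vanish. Condition \eqref{eq:kappa} becomes
\begin{equation}
\label{eq:first}
 \omega_{kj}^\ell=1\quad(|j-k|\geqslant2),\qquad
 \omega_k^\ell=\omega_{k-1}^\ell.
\end{equation}
For $\ell=1$, this gives \eqref{eq:standard}. Assume from now on that
$\ell\geqslant2$.

Next take $d=(\ell-1)e_k+e_{k+1}$. Then
$\partial_\ell^du_{k+2}=-u_{k+2}u_{k+1}u_k^{\ell-1}$, so $\kappa_{k+2}\neq0$. For
$j\leqslant k-2$ and for $j\geqslant k+3$, one has $\kappa_j=0$ and hence
$\omega_{kj}^{\ell-1}\omega_{k+1,j}=1$. By \eqref{eq:first},
$\omega_{k+1,j}=\omega_{kj}$ for these $j$. Since $k$ is arbitrary, all the
$\omega_{ij}$ with $j\geqslant i+2$ have a common value $\zeta$, and
$\zeta^\ell=1$.

Finally, let $z=u_{k+\ell-1}\cdots u_{k+1}u_k$, with multidegree $d$. The
component of $X_n^{(\ell)}$ in this multidegree is $0$ for $n<k-1$ and $z$ for
$n=k-1$. For $k\leqslant n\leqslant k+\ell-2$, it is
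$z+(u_n\cdots u_k)(u_{k+\ell-1}\cdots u_{n+1})$. Consequently,
\[
 \partial_\ell^du_{k-1}=zu_{k-1},\qquad
 \partial_\ell^du_k=zu_k,\qquad
 \partial_\ell^du_{k+1}=[z,u_{k+1}]\quad(\ell\geqslant3).
\]
The pair $(k-1,k)$ in \eqref{eq:kappa} gives $\chi_{k-1}=\chi_k$. This says
$\omega_{k-1}^{-1}\zeta^{1-\ell}=\omega_k^{-1}\zeta^{2-\ell}$, or
$\omega_k=\zeta\omega_{k-1}$. If $\ell\geqslant3$, then
$\kappa_{k+1}=1-\chi_{k+1}^{-1}$, and the pair $(k-1,k+1)$ gives
\[
 1=\chi_{k+1}=\omega_k\omega_{k+1}^{-1}\zeta^{3-\ell}=\zeta^2.
\]
If $\ell=2$, we already have $\zeta^2=1$. Thus $\zeta=\pm1$, $\zeta^\ell=1$, and
$\omega_n=\zeta^n\omega_0$. These are the two cases in the theorem.

The converse is proved in \cite{CMW22}. It also follows from
Theorem~\ref{thm:intro-criterion}. Indeed, \eqref{eq:first}, with $j$ in place
of $\ell$, is the condition for stability under $D_{k,j}$, and it holds in both
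cases whenever $\zeta^j=1$. For $E_{k,j}$, put $\chi=\omega_k^{-j}$. At the
indices $k-1,k,k+1,k+2$, the values $\kappa_n$ are $1,1,-\chi,-\chi$ and the
values $\chi_n$ are $\chi,\chi,\chi^{-1},\chi^{-1}$. At all other indices,
$\kappa_n=0$ and $\chi_n=1$. Hence \eqref{eq:kappa} holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bog}
O.~I.~Bogoyavlenskii,
\emph{Algebraic constructions of integrable dynamical systems: extensions of
the Volterra system},
Russian Math. Surveys \textbf{46} (1991), no.~3, 1--64.

\bibitem{CMW22}
S.~Carpentier, A.~V.~Mikhailov and J.~P.~Wang,
\emph{Quantisations of the Volterra hierarchy},
Lett. Math. Phys. \textbf{112} (2022), article 94.

\bibitem{CMW24}
S.~Carpentier, A.~V.~Mikhailov and J.~P.~Wang,
\emph{Hamiltonians for the quantised Volterra hierarchy},
Nonlinearity \textbf{37} (2024).

\bibitem{FK}
L.~D.~Faddeev and R.~M.~Kashaev,
\emph{Quantum dilogarithm},
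Modern Phys. Lett. A \textbf{9} (1994), 427--434.

\bibitem{FV}
L.~D.~Faddeev and A.~Yu.~Volkov,
\emph{Abelian current algebra and the Virasoro algebra on the lattice},
Phys. Lett. B \textbf{315} (1993), 311--318.

\bibitem{Kon}
M.~Kontsevich,
\emph{Noncommutative identities},
arXiv:1109.2469.

\bibitem{Mik}
A.~V.~Mikhailov,
\emph{Quantisation ideals of nonabelian integrable systems},
Russian Math. Surveys \textbf{75} (2020), 978--980.

\bibitem{Suris}
Yu.~B.~Suris,
\emph{Integrable discretizations of the Bogoyavlensky lattices},
J. Math. Phys. \textbf{37} (1996), 3982--3996.

\bibitem{Symes}
W.~W.~Symes,
\emph{The QR algorithm and scattering for the finite nonperiodic Toda lattice},
Physica D \textbf{4} (1982), 275--280.

\bibitem{WCM}
J.~P.~Wang, S.~Carpentier and A.~V.~Mikhailov,
\emph{Integrable Volterra hierarchies over nonabelian algebras},
arXiv:2607.17868 (2026).

\end{thebibliography}

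\end{document}
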